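\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abse}[1]{\left\lvert#1\right\rvert}
\newcommand{\integer}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bv}{\boldsymbol{v}}
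\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[An entropy proof of effective equidistribution]{An entropy proof of effective equidistribution for product-type self-affine measures}
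\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's theorem that a product of self-similar measures, placed on a unipotent orbit in the space of lattices, equidistributes at a polynomial rate under the whole expanding cone of diagonal matrices.

The proof uses no projection theorem, no multislicing and no height function. It combines Shannon's inequalities with the flattening of self-similar measures under convolution, which we prove from scratch. The outside inputs are exponential mixing and the quantitative non-divergence theorem of Kleinbock and Margulis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $d\geq 1$. By an iterated function system (IFS) on $\R$ we mean a finitely supported probability measure $\lambda$ on the set of maps $\phi(s)=r_\phi s+b_\phi$ with $0<|r_\phi|<1$. Its \textit{self-similar measure} is the only probability measure on $\R$ that is fixed by convolution with $\lambda$. It has compact support.

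\begin{definition}
A \textit{product-type self-affine measure} on $\R^d$ is a product $\sigma=\sigma_1\otimes\cdots\otimes\sigma_d$, in which $\sigma_i$ is the self-similar measure of an IFS $\lambda_i$ whose maps do not all fix the same point.
\end{definition}

No separation condition is imposed, and the ratios used in different coordinates are unrelated.

Let $G=\SL_{d+1}(\R)$, and let $X=G/\SL_{d+1}(\Z)$ be the space of unimodular lattices, with its invariant probability measure $m_X$. For $\bt\in\R^d_{>0}$ and $\bs\in\R^d$, put
\[
a(\bt)=\diag\Bigl(t_1^{\frac1{d+1}},\dots,t_d^{\frac1{d+1}},(t_1\cdots t_d)^{-\frac1{d+1}}\Bigr),\qquad
u(\bs)=\begin{pmatrix}\Id_d&\bs\\0&1\end{pmatrix}.
\]
We abbreviate $a(t)=a(t,\dots,t)$ and $\integer{\bt}=\min_i t_i$. A right-invariant Riemannian metric on $G$ induces a metric on $X$. We write $\inj(x)$ for the injectivity radius at $x$, and $\norm{f}_{\Lip}$ for the sum of $\sup|f|$ and the Lipschitz constant of $f:X\to\R$.

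\begin{thm}\label{thm:main}
To each product-type self-affine measure $\sigma$ on $\R^d$ correspond constants $C,c>0$ such that
\[
\abse{\int_{\R^d}f\bigl(a(\bt)u(\bs)x\bigr)\dd\sigma(\bs)-m_X(f)}\leq C\norm{f}_{\Lip}\inj(x)^{-1}\integer{\bt}^{-c}
\]
for all $x\in X$, all $\bt\in\R^d_{\geq1}$ and all bounded Lipschitz functions $f$ on $X$.
\end{thm}

This is the main result of Zhang \cite[Theorem 1.3]{Zha26}. It is stated there for $d\geq2$, with the $C^l$-norm $\cS_{\infty,l}(f)$, $l=\lceil\frac12\dim\SO(d+1)\rceil$, in place of $\norm{f}_{\Lip}$. Since $\norm{f}_{\Lip}\ll\cS_{\infty,l}(f)$, the statement above contains it. Our contribution is the proof. On the way we also reprove the non-divergence estimate \cite[Theorem 1.4]{Zha26}.

\begin{thm}\label{thm:nondiv}
For $\sigma$ as above there are $C,c>0$ such that, for all $x\in X$, $\bt\in\R^d_{\geq1}$ and $\rho>0$,
\[
\sigma\{\bs:\inj(a(\bt)u(\bs)x)<\rho\}\leq C\rho^c\bigl(1+\integer{\bt}^{-c}\inj(x)^{-1}\bigr).
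\]
\end{thm}

For Lebesgue measure, effective equidistribution was obtained by Kleinbock and Margulis, first along $a(t)$ \cite{KM96} and then in the whole cone \cite{KM12}. Simmons and Weiss \cite{SW19} related translates of self-similar measures to random walks on $X$. Khalil, Luethi and Weiss \cite{KLW25} proved equidistribution without a rate for weighted translates of certain carpets.

Rates for fractal measures first appeared in work of Khalil and Luethi \cite{KL23}, under arithmetic and dimension hypotheses. B\'enard, He and Zhang \cite{BHZ24,BHZ25} then treated general self-similar measures along $a(t)$. They relied on the multislicing method of B\'enard and He \cite{BH24}, which is built on Bourgain's discretized projection theorem. Shao \cite{Sha26} deduced from their theorem a version for smooth images of self-similar measures. Aggarwal and Gorodnik \cite{AG26} allowed $\bt$ to range over a closed subcone, for certain self-similar product measures. The proof of the full statement in \cite{Zha26} adapts the three phases of \cite{BHZ25} (positive dimension, bootstrap by multislicing, spectral gap), and controls the cusp with a family of Benoist--Quint height functions.

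\bigskip

\noindent{\bf On the proof of Theorem \ref{thm:main}.}
Revealing the digits of $\bs$ in blocks produces a walk $Z_n=a(q)u(\beta_n)Z_{n-1}$ on $X$, where $q$ is a small power of $\integer{\bt}$. If the theorem fails, then with probability $q^{-o(1)}$ the walk ends in a set of polynomially small measure. We condition on this event, and show that the endpoint nevertheless has almost maximal entropy. There are two steps.

\textit{Entropy almost never decreases, even if the increments are known} (Proposition \ref{prop:monotone}). The reason is that the stable directions of $d+2$ generic steps form a direct sum decomposition of the Lie algebra. No gain is claimed in this step, so subadditivity of entropy suffices.

\textit{If entropy does not increase, then it is almost maximal} (Proposition \ref{prop:gain}). Indeed, by the first step, the position after a stretch without increase carries little information about the total increment over that stretch. By the Kaimanovich--Vershik inequality the same is true for a sum of many copies of the increment. Such a sum has dimension close to $d$. So the walk nearly fills pieces of horospheres, and these equidistribute by mixing.

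As entropy at a given scale is bounded, a stretch with little increase must occur, and the two steps together finish the argument. The dimension gain that \cite{BHZ25,Zha26} extract from a projection theorem thus comes here from the randomness of the increments. The weights $t_i$ matter only for Theorem \ref{thm:nondiv}. As noted in \cite{Zha26}, $\sigma$ need not be doubling, so the non-divergence theorem of \cite{KLW04} does not apply to it. We apply non-divergence on the coding space instead, where the measure is always doubling.

Several ingredients are borrowed. The stopping-time decomposition is used as in \cite{Zha26}, following the strategy of \cite{KM12}. The passage from high dimension to equidistribution is that of \cite{BHZ24,BHZ25}; see also \cite{Ven10}. Lemma \ref{lem:three} is an entropy form of the soft, ``subcritical'' part of multislicing \cite{BH24}, and its linear algebra is close to \cite[Proposition 7.6]{BHZ25}. The mutual information in the second step is a finite-scale Furstenberg entropy, and deriving invariance from its smallness is in the spirit of Ledrappier \cite{Led86}. The idea of combining the inequality of \cite{KV83} with repeated convolution is taken from Hochman \cite{Hoc14}. Lemma \ref{lem:flat} is known: it follows from a theorem of Tsujii \cite{Tsu15}, which extends work of Kaufman \cite{Kau84}. We include a direct proof of Erd\H{o}s--Kahane type.

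Apart from textbook facts, the only results used without proof are Theorems \ref{thm:mixing} and \ref{thm:KM}. We argue by contradiction and do not compute $C$ and $c$.

\bigskip

\noindent{\bf Structure of the paper.}
Section \ref{sec:prelim} contains the facts we need about $\sigma$ and $X$. Theorem \ref{thm:nondiv} is proved in Section \ref{sec:nondiv}. Section \ref{sec:main} reduces Theorem \ref{thm:main} to an entropy estimate, Theorem \ref{thm:entropy}, which is proved in Section \ref{sec:entropy}.

\medskip

\noindent{\bf Notations.}
The systems $\lambda_1,\dots,\lambda_d$ are fixed throughout, and constants in $O(\cdot)$, $\ll$ and $\simeq$ may depend on them. The condition $r\lll r'$ means that $r/r'$ is below a suitable positive constant. Vectors in $\R^d$ are multiplied coordinatewise. We put $D=\dim X=d(d+2)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coding and stopping times}

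Let $\Lambda_i=\supp\lambda_i$, and let $r_{\min}$ be the least value of $|r_\phi|$ over $\phi\in\bigcup_i\Lambda_i$. Put
\[
\cC=\{\bc\in\R^d: r_{\min}\leq|c_i|\leq1\text{ for all }i\}.
\]
For a word $w=\phi_1\cdots\phi_n$ over $\Lambda_i$, write $\phi_1\circ\cdots\circ\phi_n(s)=r_ws+b_w$. Let $[w]\subset\Lambda_i^\N$ be its cylinder and $\lambda_w=\lambda_i^{\otimes\N}([w])$ its weight. Since $r_w$ depends only on how often each letter occurs in $w$,
\begin{equation}\label{eq:ratios}
\#\{r_w:|r_w|\geq\eps\}\ll(1+|\log\eps|)^{\#\Lambda_i}\qquad(0<\eps\leq1).
\end{equation}
For $0<\eps\leq1$, let $\cW_i(\eps)$ be the set of words with $|r_w|\leq\eps$ that have no proper prefix with this property. These words satisfy $|r_w|\geq r_{\min}\eps$. Their cylinders form a finite partition of $\Lambda_i^\N$, which gets finer as $\eps$ decreases.

Equip $\Omega=\prod_i\Lambda_i^\N$ with the measure $\PP=\bigotimes_i\lambda_i^{\otimes\N}$. The coding map $\Pi:\Omega\to\R^d$, given in each coordinate by $\lim_n\phi_1\circ\cdots\circ\phi_n(0)$, sends $\PP$ to $\sigma$ and $\Omega$ onto $\supp\sigma$. A \textit{box} is a set $[w_1]\times\cdots\times[w_d]$. On a box we have
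\begin{equation}\label{eq:box}
\Pi=\bb+\br\bs,\qquad \bb=(b_{w_i})_i,\quad\br=(r_{w_i})_i,
\end{equation}
where $\bs$ is the point coded by the remaining letters. Its conditional law on the box is $\sigma$.

\subsection{Flattening and regularity}

\begin{lemma}\label{lem:flat}
For every $\kappa\in(0,1)$ there is $p\in\N$ such that $\sigma_i^{*p}(J)\ll_\kappa|J|^{1-\kappa}$ for every $i$ and every interval $J\subset\R$.
\end{lemma}

\begin{proof}
The bound persists when $p$ increases, so we may fix $i$ and drop it from the notation. Write $e(s)=e^{2\pi\sqrt{-1}s}$ and $\widehat\sigma(\xi)=\int e(\xi s)\dd\sigma(s)$. Let $R$ be large, $\cW=\cW(1/R)$ and $\cR=\{r_w:w\in\cW\}$. Implied constants are independent of $R$ and $p$ until these are chosen. Grouping the terms of $\widehat\sigma(\xi)=\sum_{w\in\cW}\lambda_we(\xi b_w)\widehat\sigma(r_w\xi)$ by ratio gives
\begin{equation}\label{eq:psi}
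|\widehat\sigma(\xi)|\leq\psi(\xi)\max_{r\in\cR}|\widehat\sigma(r\xi)|,\qquad
\psi(\xi)=\sum_{r\in\cR}\Bigl|\sum_{w\in\cW,\,r_w=r}\lambda_we(\xi b_w)\Bigr|\leq1.
\end{equation}

We first show that $\psi$ is rarely close to $1$. Take $\phi,\phi'\in\Lambda$ with different fixed points. They do not commute, so $v=|b_{\phi\phi'}-b_{\phi'\phi}|>0$. Put $\rho=|r_\phi|$. Suppose that $j\geq0$ satisfies
\begin{equation}\label{eq:j}
\rho^{j+1}|r_{\phi'}|>1/R.
\end{equation}
Then for a suitable $h$ the two words $\phi^j(\phi\phi')\phi^h$ and $\phi^j(\phi'\phi)\phi^h$ lie in $\cW$. They have the same ratio and the same weight, and their translation parts are $\rho^jv$ apart. Therefore
\[
\psi(\xi)\leq1-2\bigl(1-|\cos(\pi\rho^jv\xi)|\bigr)\min_{w\in\cW}\lambda_w .
\]
So there is $\delta=\delta(R)\in(0,1)$ such that every $\xi$ in $\Xi=\{\psi>1-\delta\}$ satisfies $\dist(\rho^jv\xi,\Z)<\rho/4$ for all $j$ as in \eqref{eq:j}. Let $\xi,\xi'\in\Xi$ with $v|\xi-\xi'|>1/2$, and choose $j\geq1$ with $\rho^jv|\xi-\xi'|\in(\rho/2,1/2]$. This $j$ cannot satisfy \eqref{eq:j}, whence $|\xi-\xi'|\gg R$. Thus the distance between two points of $\Xi$ is either $\ll1$ or $\gg R$.

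Let $\Sigma(T)$ be the supremum of $\sum_{\xi\in A}|\widehat\sigma(\xi)|^p$ over all $1$-separated sets $A\subset[-T,T]$. For such a set, an interval of length $R/r_{\min}$ contains $O(1)$ points of $A\cap\Xi$ and $O(R)$ points of $A\setminus\Xi$. Hence these two sets split into $O(1)$ and $O(R)$ subsets, respectively, that are $R/r_{\min}$-separated. Multiplication by $r\in\cR$ maps each subset to a $1$-separated subset of $[-T/R,T/R]$. So \eqref{eq:psi} yields
\[
\Sigma(T)\ll\#\cR\,\bigl(1+R(1-\delta)^p\bigr)\,\Sigma(T/R).
\]
By \eqref{eq:ratios} we can choose $R$, and then $p$, so that $\Sigma(T)\leq R^\kappa\Sigma(T/R)$ for all $T$. Since $\Sigma(1)\leq3$, we get $\int_{-T}^T|\widehat\sigma|^p\leq\Sigma(T)\ll_\kappa T^\kappa$ for $T\geq1$. For $|J|\leq1$ the lemma now follows from Esseen's inequality $\nu(J)\ll|J|\int_{|\xi|\leq1/|J|}|\widehat\nu(\xi)|\dd\xi$, applied to $\nu=\sigma^{*p}$. For $|J|>1$ it is trivial.
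\end{proof}

For an affine map $\ell:\R^d\to\R^n$, let $\norm{\ell}$ be the largest absolute value of its coefficients, constant terms included.

\begin{corollary}\label{cor:affine}
There is $\alpha\in(0,1)$ such that, for every nonzero affine map $\ell:\R^d\to\R^n$ and every $\eps>0$,
\[
\sigma\{\bs:\norm{\ell(\bs)}\leq\eps\norm{\ell}\}\ll\eps^\alpha .
\]
In particular $\sup_{\bs\in\supp\sigma}\norm{\ell(\bs)}\simeq_n\norm{\ell}$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:flat} with $\kappa=1/2$ gives $\sigma_i(J)^p\leq\sigma_i^{*p}(J+\cdots+J)\ll|J|^{1/2}$. So $\sigma_i(J)\ll|J|^\alpha$ with $\alpha=1/(2p)$. We may assume that $n=1$, $\norm{\ell}=1$ and $\eps<1/2$. If the linear coefficients of $\ell$ are all $\lll1$, then $|\ell|\geq1/2$ on $\supp\sigma$ and there is nothing to prove. Otherwise the coefficient of some $s_i$ is $\gg1$ in absolute value. Once the other variables are fixed, $s_i$ is confined to an interval of length $O(\eps)$, and Fubini's theorem applies.
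\end{proof}

\subsection{The space of lattices}

We give $\kg=\mathfrak{sl}_{d+1}(\R)$ the Hilbert--Schmidt norm and $G$ the corresponding right-invariant metric; another choice only changes constants. Let $B_r\subset G$ be the closed ball of radius $r$ about the identity, so that $\inj(x)$ is the supremum of those $r$ for which $g\mapsto gx$ is injective on $B_r$. We have an orthogonal decomposition $\kg=\kg_-\oplus\kg_0\oplus\kg_+$, where $\Ad a(t)$ acts on the three summands by $t^{-1}$, $1$ and $t$. Here $\kg_+$ is the Lie algebra of $u(\R^d)$ and $\kg_-$ is its transpose.

The following standard facts will be used freely. An element $g\in G$ acts on $X$ as a $\norm{\Ad g}$-Lipschitz map. The function $\inj$ is bounded, and $\inj(gx)\simeq\inj(x)$ for $g$ in a fixed compact set. If $r\lll\inj(x)$, then $W\mapsto\exp(W)x$ is uniformly bi-Lipschitz on the $r$-ball of $\kg$, and $m_X(B_rx)\simeq r^D$.

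If $\sys(x)$ denotes the length of a shortest nonzero vector of the lattice $x$, then
\begin{equation}\label{eq:sys}
\sys(x)^{d+1}\ll\inj(x)\ll\sys(x).
\end{equation}
Indeed, by Minkowski's theorems $x$ has $d+1$ independent vectors of length $O(\sys(x)^{-d})$, and a nontrivial element of its stabilizer moves one of them by at least $\sys(x)$. In the other direction, a shortest vector $v$ is annihilated by a nonzero element $\ell$ of the dual lattice of norm $O(1)$, and $\Id+v\otimes\ell$ stabilizes $x$.

\subsection{Two consequences of mixing}

\begin{thm}[Exponential mixing]\label{thm:mixing}
There is $\gamma_0>0$ such that, for all $g\in G$ and all bounded Lipschitz functions $f_1,f_2$ on $X$,
\[
\abse{\int_Xf_1(gx)f_2(x)\dd m_X(x)-m_X(f_1)m_X(f_2)}\ll\norm{\Ad g}^{-\gamma_0}\norm{f_1}_{\Lip}\norm{f_2}_{\Lip}.
\]
\end{thm}

For smooth functions and an $L^2$-Sobolev norm of fixed order, this is \cite[Corollary 3.5]{KM99}. To obtain the Lipschitz form, convolve $f_i$ with a smooth approximate identity supported in $B_\eps$. This changes $f_i$ by at most $\eps\norm{f_i}_{\Lip}$ and makes its Sobolev norm $\ll\eps^{-O(1)}\sup|f_i|$. Then take for $\eps$ a small negative power of $\norm{\Ad g}$.

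\begin{lemma}\label{lem:mixing}
There is $\gamma\in(0,1/2]$ with $1/\gamma\in\N$ such that the following hold for all $t\geq1$.
\begin{itemize}
\item[(1)] If $K\subset\R^d$ is a ball, $y,z\in X$ and $t^{-\gamma}\leq r\lll_K\min(\inj(y),\inj(z))$, then
\[
\leb\{\bv\in K:a(t)u(\bv)y\in B_rz\}\ll_Kr^D.
\]
\item[(2)] If $m_X(f)=0$, $\norm{f}_{\Lip}\leq1$ and $\bc\in\cC$, then
\[
\int_X\Bigl|\int f\bigl(a(t)u(\bc\bs)z\bigr)\dd\sigma(\bs)\Bigr|^2\dd m_X(z)\ll t^{-\gamma}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We take $\gamma\leq\min(\alpha/2,\gamma_0/(2D+2))$.

(1) This is Margulis' thickening argument. Cover $K$ by $O_K(r^{-d})$ balls of radius $r$. After translating $y$, it suffices to show that
\[
V=\{\bv:\norm{\bv}\leq r,\ a(t)u(\bv)y\in B_rz\}
\]
has measure $O(r^{d+D})$. Consider the points $\exp(W)u(\bv)y$ with $\bv\in V$, $W\in\kg_-\oplus\kg_0$ and $\norm{W}\leq r$. They fill a set of measure $\gg r^{D-d}\leb(V)$. Since $\norm{\Ad(a(t))W}\leq r$, this set lies in $B_{2r}y\cap a(t)^{-1}B_{2r}z$. Majorize the indicators of the two balls by $O(1/r)$-Lipschitz functions with values in $[0,1]$, supported in $B_{3r}y$ and $B_{3r}z$. Theorem \ref{thm:mixing} gives
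\[
r^{D-d}\leb(V)\ll r^{2D}+r^{-2}t^{-\gamma_0}\ll r^{2D}.
\]

(2) By invariance of $m_X$, the left-hand side equals
\[
\iint\int_Xf\bigl(u(t\bc(\bs-\bs'))z\bigr)f(z)\dd m_X(z)\dd\sigma(\bs)\dd\sigma(\bs').
\]
Pairs with $\norm{\bs-\bs'}\leq t^{-1/2}$ contribute $O(t^{-\alpha/2})$ by Corollary \ref{cor:affine}. The others contribute $O(t^{-\gamma_0/2})$ by Theorem \ref{thm:mixing}, because $\norm{\Ad u(\bv)}\gg\norm{\bv}$.
\end{proof}

\section{Non-divergence on the coding space}\label{sec:nondiv}

The non-divergence theorem of Kleinbock and Margulis \cite{KM98} was extended to metric spaces by Kleinbock and Tomanov \cite{KT07}. We use Kleinbock's version, in the special case where the ambient ball is the whole space.

\begin{thm}[{\cite[Theorem 2.2]{Kle08}}]\label{thm:KM}
Let $\Omega$ be a bounded metric space with a fully supported Borel probability measure $\PP$, and let $h:\Omega\to G$ be continuous. For a nonzero subgroup $L\subset\Z^{d+1}$, let $\varphi_L(\omega)$ be the covolume of $h(\omega)L$ in its span. Let $C_0,\alpha>0$ and $0<\rho_0\leq1$, and assume:
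\begin{itemize}
\item[(a)] every family of open balls has a countable subfamily, of multiplicity at most $C_0$, that covers all the centres;
\item[(b)] $\PP(3B)\leq C_0\PP(B)$ for every open ball $B$;
\item[(c)] $\PP\{\omega\in B:\varphi_L(\omega)<\eps\sup_B\varphi_L\}\leq C_0\eps^\alpha\PP(B)$ for all $L$, all open balls $B$ and all $\eps>0$;
\item[(d)] $\sup_\Omega\varphi_L\geq\rho_0^{\rank L}$ for all $L$.
\end{itemize}
Then $\PP\{\omega:\sys(h(\omega)\Z^{d+1})<\eps\}\ll_{d,C_0}(\eps/\rho_0)^\alpha$ for all $\eps>0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:nondiv}]
Define the distance between distinct points of $\Lambda_i^\N$ to be $|r_w|$, where $w$ is their longest common prefix. Give $\Omega=\prod_i\Lambda_i^\N$ the maximum of these distances. This is an ultrametric, and every ball is a box. Two balls are nested or disjoint, and a box lies in only finitely many others. So the maximal members of a family of balls give (a). Tripling the radius of a ball removes $O(1)$ letters from each of its words, which gives (b).

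Write $x=g\Z^{d+1}$ and $h(\omega)=a(\bt)u(\Pi(\omega))g$. If $L$ has rank $d+1$, then $\varphi_L$ is a constant $\geq1$, and (c), (d) are trivial. Let $L$ have rank $k\leq d$, and let $\zeta\in\bigwedge^k\R^{d+1}$ be the wedge product of a basis of $gL$. Write $\zeta=\zeta'+\zeta''\wedge e_{d+1}$ with $\zeta'\in\bigwedge^k\R^d$ and $\zeta''\in\bigwedge^{k-1}\R^d$. Then
\[
u(\bs)\zeta=\ell_\zeta(\bs)+\zeta''\wedge e_{d+1},\qquad \ell_\zeta(\bs)=\zeta'+\zeta''\wedge\bs .
\]
In particular, on any box, $\varphi_L=\norm{a(\bt)u(\Pi)\zeta}$ is the norm of an affine function of the variable $\bs$ in \eqref{eq:box}. So (c) follows from Corollary \ref{cor:affine}.

The linear map $\zeta\mapsto\ell_\zeta$ is injective because $k-1<d$. Together with Minkowski's theorem, this gives $\norm{\ell_\zeta}\gg\norm{\zeta}\gg\sys(x)^k$. The diagonal matrix $a(\bt)$ expands $\bigwedge^k\R^d$ by at least $\integer{\bt}^{k/(d+1)}$. By the last assertion of Corollary \ref{cor:affine}, (d) holds with
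\[
\rho_0\simeq\min\bigl(1,\integer{\bt}^{1/(d+1)}\sys(x)\bigr).
\]
By \eqref{eq:sys} and Theorem \ref{thm:KM}, the measure to be estimated is
\[
\ll\bigl(\rho^{1/(d+1)}/\rho_0\bigr)^\alpha\ll\rho^{\alpha/(d+1)}\bigl(1+\integer{\bt}^{-\alpha/(d+1)}\inj(x)^{-\alpha}\bigr).
\]
Finally $\inj(x)^{-\alpha}\ll\inj(x)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

From now on, $q$ is a real parameter tending to infinity along a sequence, and $a=a(q)$. Points, functions and random variables may depend on $q$. The integers that index times and scales do not, and implied constants may depend on them. Every $o(1)$ tends to $0$ as $q\to\infty$, uniformly over the probability space. Shannon entropy $H$ and mutual information $I$ are computed with \textit{logarithms in base $q$}.

For each integer $k\geq1$, fix a maximal $q^{-k}$-separated subset of $X$. For each $y\in X$, fix a point $[y]_k$ of this subset within distance $q^{-k}$ of $y$. If $Y$ is a random point of $X$ and $A$ is a random variable, both with finitely many values, we set
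\[
H_k(Y)=H([Y]_k),\qquad H_k(Y\mid A)=H([Y]_k\mid A).
\]
We call $Y$ \textit{thick} if all its values satisfy $\inj(Y)\geq q^{-o(1)}$.

\begin{definition}\label{def:walk}
A \textit{walk of length $N$} consists, for each $q$, of a finite probability space without null points, successively finer partitions $\cF_0,\dots,\cF_N$, and $\cF_n$-measurable variables $Z_n\in X$ $(0\leq n\leq N)$ and $\beta_n\in\R^d$ $(1\leq n\leq N)$ with $Z_n=au(\beta_n)Z_{n-1}$. Thus
\[
Z_{n+m}=a^mu(\beta_{n,m})Z_n,\qquad\text{where }\ \beta_{n,m}=\sum_{i=1}^mq^{1-i}\beta_{n+i}.
\]
The walk is \textit{admissible} if every $Z_n$ is thick and, whenever $0\leq n<n+m\leq N$, there is a probability measure $\nu_{n,m}$ on $\R^d$ such that:
\begin{itemize}
\item[(1)] $\nu_{n,m}$ is the law of a random vector of the form $\bc\bs+O(q^{-m})$, where $\bs$ has law $\sigma$ and $\bc\in\cC$ is deterministic;
\item[(2)] on every atom of $\cF_n$, the conditional law of $\beta_{n,m}$ is at most $q^{o(1)}\nu_{n,m}$.
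\end{itemize}
\end{definition}

In particular $\beta_{n,m}=O(1)$ for an admissible walk.

\begin{thm}\label{thm:entropy}
Let $\eta>0$. For every sufficiently large integer $k$ there is $N\in\N$ such that every admissible walk of length $N$ satisfies
\[
H_k(Z_N)\geq(D-\eta)k-o(1).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:entropy}]
Let $\gamma$ be as in Lemma \ref{lem:mixing}. Fix an even integer $k=2j$ and an integer $N$ for which Theorem \ref{thm:entropy} holds with $\eta=\gamma/4$.

Suppose that Theorem \ref{thm:main} is false. Then for every $h\in\N$ there are $x$, $\bt$ and $f$, with $m_X(f)=0$ and $\norm{f}_{\Lip}\leq1$, such that
\[
\Delta:=\abse{\int f\bigl(a(\bt)u(\bs)x\bigr)\dd\sigma(\bs)}>h\inj(x)^{-1}\integer{\bt}^{-1/h}.
\]
Put $q=\integer{\bt}^{1/(N+j)}$. Since $\Delta$ and $\inj(x)$ are bounded, $q\to\infty$ as $h\to\infty$, and
\[
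\Delta\geq q^{-o(1)},\qquad\inj(x)\geq q^{-o(1)}.
\]
We will build an admissible walk that violates Theorem \ref{thm:entropy}.

\medskip

\underline{Step 1: the walk.}
Let $\bt'=\bt/\integer{\bt}\in\R^d_{\geq1}$, so that $a(\bt)=a^{N+j}a(\bt')$. We have $a(\bt')u(\bs)=u(\btau\bs)a(\bt')$, where $\tau_i=(t'_i\,t'_1\cdots t'_d)^{1/(d+1)}\geq1$. For $0\leq n\leq N$, let $\cF_n$ be the partition of $\Omega$ into the boxes with $w_i\in\cW_i(q^{-n}/\tau_i)$. As in \eqref{eq:box}, write $\Pi=\bb_n+\br_n\bs_n$, where $\bb_n,\br_n$ are $\cF_n$-measurable, and $\bs_n$ is independent of $\cF_n$ with law $\sigma$. Set
\[
Z_n=a^na(\bt')u(\bb_n)x,\qquad\beta_n=q^{n-1}\btau(\bb_n-\bb_{n-1}),\qquad\bc_n=q^n\btau\br_n\in\cC .
\]
Then $Z_n=au(\beta_n)Z_{n-1}$, and
\begin{gather}
a^na(\bt')u(\Pi)x=u(\bc_n\bs_n)Z_n,\label{eq:orbit}\\
\beta_{n,m}=q^n\btau(\bb_{n+m}-\bb_n)=\bc_n\bs_n-q^{-m}\bc_{n+m}\bs_{n+m}.\label{eq:increment}
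\end{gather}
For large $q$, an atom of $\cF_n$ is cut into atoms of $\cF_{n+m}$ by appending words $w_i'\in\cW_i(q^{-m}/|c_{n,i}|)$. In terms of these words, $\beta_{n,m}=\bc_n(b_{w'_i})_i$ and $\bc_{n+m}=q^m\bc_n(r_{w'_i})_i$. This has two consequences:
\begin{itemize}
\item[(i)] the conditional law of $\beta_{n,m}$ on an atom of $\cF_n$ depends only on the value of $\bc_n$ there, and by \eqref{eq:increment} it has the form required in Definition \ref{def:walk}(1);
\item[(ii)] by \eqref{eq:ratios}, the tuple $(\bc_0,\dots,\bc_N)$ takes at most $q^{o(1)}$ values on each atom of $\cF_0$.
\end{itemize}

\medskip

\underline{Step 2: conditioning.}
For $\bc\in\cC$ let $F_{\bc}(z)=\int f(a^ju(\bc\bs)z)\dd\sigma(\bs)$. By \eqref{eq:orbit} we have $\Delta=|\E F_{\bc_N}(Z_N)|$. As $|F_{\bc}|\leq1$, the event $|F_{\bc_N}(Z_N)|\geq\Delta/2$ has probability at least $\Delta/2$. By \eqref{eq:orbit} and Theorem \ref{thm:nondiv}, $\PP\{\inj(Z_n)<\rho\}\ll\rho^c\inj(x)^{-1}$. So for a suitable $\rho\geq q^{-o(1)}$, the event
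\begin{equation}\label{eq:event}
|F_{\bc_N}(Z_N)|\geq\Delta/2\quad\text{and}\quad\inj(Z_n)\geq\rho\ \text{ for }0\leq n\leq N
\end{equation}
has probability at least $\Delta/4$. Choose an atom $A_0$ of $\cF_0$ on which its conditional probability is at least $\Delta/4$. By (ii) there is an $\cF_N$-measurable set $E\subset A_0$, with $\delta:=\PP(E\mid A_0)\geq q^{-o(1)}$, on which \eqref{eq:event} holds and every $\bc_n$ is constant.

We now prune $E$, keeping $\delta$ fixed. As long as some atom $A$ of some $\cF_n$ satisfies $0<\PP(E\mid A)<\delta/(N+2)$, we replace $E$ by $E\setminus A$. Each atom is used at most once and lies in $A_0$. So the total mass removed is at most $\frac{N+1}{N+2}\delta\,\PP(A_0)$, and the final set $E$ is nonempty. Every atom $A$ of an $\cF_n$ that meets it satisfies
\[
\PP(\,\cdot\mid A\cap E)\leq(N+2)\delta^{-1}\PP(\,\cdot\mid A).
\]
By (i) and \eqref{eq:event}, the walk $(Z_n)$ is therefore admissible under $\PP(\,\cdot\mid E)$, the sample points being the atoms of $\cF_N$ in $E$.

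\medskip

\underline{Step 3: the endpoint has small entropy.}
Let $F=F_{\bc}$, where $\bc$ is the value of $\bc_N$ on $E$. This function is $O(q^j)$-Lipschitz, and $q^{-j}=o(\Delta)$. Hence, for large $q$, \eqref{eq:event} gives $|F|\geq\Delta/4$ on the ball of radius $q^{-2j}/3$ about each value taken by $[Z_N]_{2j}$ on $E$. These balls are disjoint, and each has measure $\gg q^{-2jD}$ by thickness. Lemma \ref{lem:mixing}(2) says that $\int F^2\dd m_X\ll q^{-\gamma j}$. So there are $O(\Delta^{-2}q^{2jD-\gamma j})$ such balls, and under $\PP(\,\cdot\mid E)$,
\[
H_k(Z_N)\leq(D-\gamma/2)k+o(1).
\]
This contradicts Theorem \ref{thm:entropy}.
\end{proof}

\section{Proof of Theorem \ref{thm:entropy}}\label{sec:entropy}

Throughout this section $(Z_n)$ is an admissible walk of length $N$.

\subsection{Entropy conventions}

Write $A\succ A'$ if $A'$ takes at most $q^{o(1)}$ values on each level set of $A$. Then $H(A'\mid A)=o(1)$. So for any third variable $A''$,
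\[
H(A'\mid A'')\leq H(A\mid A'')+o(1),\qquad H(A''\mid A)\leq H(A''\mid A')+o(1).
\]
Let $Y$ be thick. Comparing volumes, we see that $[Y]_k$ takes $O(q^{kD})$ values in all. It takes $O(q^D)$ values when $Y$ is confined to a set of diameter $O(q^{1-k})$ with $k\geq2$, and $O(1)$ values when $Y$ is confined to a set of diameter $O(q^{-k})$. Hence, for every $A$,
\begin{equation}\label{eq:scales}
\begin{gathered}
0\leq H_k(Y\mid A)\leq Dk+o(1),\\
-o(1)\leq H_{k+1}(Y\mid A)-H_k(Y\mid A)\leq D+o(1).
\end{gathered}
\end{equation}

We identify $\cF_n$ with the variable whose value is the current atom. Fix $n$ and lengths $m_1,\dots,m_p$. By \textit{replicas} of $\beta_{n,m_1},\dots,\beta_{n,m_p}$ we mean variables $\beta^1,\dots,\beta^p$, on a finite extension of the probability space, that are conditionally independent given $\cF_n$ and such that $(\cF_n,\beta^i)$ has the law of $(\cF_n,\beta_{n,m_i})$. Let $\bbeta$ be the whole tuple, and $\bbeta^{\neq i}$ the tuple without $\beta^i$. By admissibility, the law of $\bbeta$ is at most $q^{o(1)}\bigotimes_i\nu_{n,m_i}$, even conditionally on $\cF_n$. The analogous bound holds for $\bbeta^{\neq i}$ conditionally on $(\cF_n,\beta^i)$. It follows that
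\begin{equation}\label{eq:independent}
I(\bbeta;\cF_n)=o(1),\qquad I(\bbeta^{\neq i};\cF_n,\beta^i)=o(1).
\end{equation}
Indeed, suppose that the law of $A'$ given each value of $A$ is at most $\Theta\nu$, for a fixed probability measure $\nu$. Then $H(A'\mid A)\geq-\E\log_q(\Theta\nu\{A'\})\geq H(A')-\log_q\Theta$ by Gibbs' inequality.

\subsection{Entropy almost never decreases}

Given $\bs_1,\dots,\bs_{d+2}\in\R^d$, put $v_i=u(-\bs_i)e_{d+1}=(-\bs_i,1)$. Let $\theta=\theta(\bs_1,\dots,\bs_{d+2})$ be the least absolute value of the determinant of $d+1$ of these vectors. For $W\in\kg$, let $L_i(W)$ be the $\kg_+$-component of $\Ad(u(\bs_i))W$.

\begin{lemma}\label{lem:frame}
Suppose that $\bs_i=O(1)$ for all $i$ and that $\theta>0$. Then every $W\in\kg$ satisfies:
\begin{itemize}
\item[(1)] $\norm{W}\ll\theta^{-4}\max_i\norm{L_i(W)}$;
\item[(2)] $W=\sum_{i=1}^{d+2}\Ad(u(-\bs_i))W_i$ for unique $W_i\in\kg_-$, and $\norm{W_i}\ll\theta^{-4}\norm{W}$.
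\end{itemize}
\end{lemma}

\begin{proof}
The entries of $L_i(W)$ are the first $d$ coordinates of $u(\bs_i)Wv_i$. So if $\norm{L_i(W)}\leq1$ for all $i$, then $Wv_i=\mu_iv_i+O(1)$ for some reals $\mu_i$. By Cramer's rule, $v_{d+2}=\sum_{i\leq d+1}y_iv_i$ with $\theta\ll|y_i|\ll\theta^{-1}$. Applying $W$ to this relation gives
\[
\sum_{i\leq d+1}y_i(\mu_i-\mu_{d+2})v_i=O(\theta^{-1}).
\]
Hence $\mu_i-\mu_{d+2}=O(\theta^{-3})$, and then $W-\mu_{d+2}\Id=O(\theta^{-4})$. Since $\tr W=0$, this proves (1).

As $\dim\kg=d(d+2)$, the map $(L_i)_i:\kg\to\kg_+^{d+2}$ is thus an isomorphism whose inverse has norm $O(\theta^{-4})$. The form $\tr(WW')$ identifies $\kg^*$ with $\kg$ and $\kg_+^*$ with $\kg_-$, isometrically. The transposed map is $(W_i)_i\mapsto\sum_i\Ad(u(-\bs_i))W_i$, which gives (2).
\end{proof}

\begin{lemma}\label{lem:three}
Let $\bs_1,\dots,\bs_{d+2}=O(1)$ be deterministic with $\theta\geq q^{-o(1)}$, and put $g_i=au(\bs_i)$. Let $Z$ be a random point with finitely many values, such that $Z$ and all the $g_iZ$ are thick. Then for $k\geq3$,
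\[
\sum_{i=1}^{d+2}H_k(g_iZ)\geq H_{k-1}(Z)+d\,H_k(Z)+H_{k+1}(Z)-o(1).
\]
The error term depends only on the bounds in the hypotheses.
\end{lemma}

\begin{proof}
Put $Y_i=[g_iZ]_k$, $A=[Z]_k$ and $A^+=[Z]_{k+1}$. Each relation $\succ$ below holds with $O(\theta^{-4D})$ values, which accounts for the last sentence of the lemma.

Since $g_i^{-1}$ is $O(q)$-Lipschitz, each of $Y_i$, $A$, $A^+$ is $\succ[Z]_{k-1}$. So conditioning on $[Z]_{k-1}$ lowers both sides of the desired inequality by $(d+2)H_{k-1}(Z)+o(1)$. We may therefore assume that $[Z]_{k-1}$ is a constant $y$, and must prove that
\begin{equation}\label{eq:goal}
\sum_iH(Y_i)\geq d\,H(A)+H(A^+)-o(1).
\end{equation}

Write $Z=\exp(W)y$ with $\norm{W}\ll q^{1-k}$, and decompose $W$ as in Lemma \ref{lem:frame}(2). Let $Q_i$ be the cube containing $W_i$ in a fixed grid of side $q^{-k}$ in $\kg_-$, and let $Q=(Q_i)_i$. Then $A\succ Q$ and $Q\succ A$.

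Let $z=\exp(W)y$ and $z'=\exp(W')y$ be two values of $Z$. Since $2(k-1)\geq k+1$, the Campbell--Hausdorff formula gives $z'=\exp(W'-W+O(q^{-k-1}))z$. Hence
\[
g_iz'=\exp\bigl(\Ad(g_i)(W'-W)+O(q^{-k})\bigr)g_iz.
\]
The argument of this exponential is $O(q^{-1})$, which is far below $\inj(g_iz)$. So if $[g_iz]_k=[g_iz']_k$, then $\norm{\Ad(g_i)(W'-W)}\ll q^{-k}$. Reading off the components in $\kg_+$ and $\kg_0$, we get
\[
L_i(W'-W)=O(q^{-k-1}),\qquad W'-W\in\Ad(u(-\bs_i))\kg_-+O(q^{-k}).
\]
By parts (1) and (2) of Lemma \ref{lem:frame} respectively, it follows that
\[
(Y_1,\dots,Y_{d+2})\succ A^+,\qquad Y_i\succ(Q_j)_{j\neq i}.
\]
Therefore, up to errors $o(1)$,
\begin{align*}
\sum_iH(Y_i\mid A)&\geq H(A^+\mid A)\geq H(A^+)-H(A),\\
\sum_iH(A\mid Y_i)&\leq\sum_iH\bigl(Q_i\mid(Q_j)_{j\neq i}\bigr)\leq H(Q)\leq H(A).
\end{align*}
Summing the identity $H(Y_i)=H(A)+H(Y_i\mid A)-H(A\mid Y_i)$ over $i$ gives \eqref{eq:goal}.
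\end{proof}

Lemma \ref{lem:three} is a discrete heat inequality in the scale $k$. This is why $m$ steps lose only $O(\sqrt m)$.

\begin{proposition}\label{prop:monotone}
For $k\geq2$ and $0\leq n<n+m\leq N$,
\[
H_k(Z_{n+m})\geq H_k(Z_{n+m}\mid\beta_{n,m})\geq H_k(Z_n)-3D\sqrt m-o(1).
\]
\end{proposition}

\begin{proof}
We first treat one step. Let $n<N$, let $A$ be an $\cF_n$-measurable variable, and let $j\geq3$. We claim that
\begin{multline}\label{eq:onestep}
(d+2)H_j(Z_{n+1}\mid A,\beta_{n+1})\\
\geq H_{j-1}(Z_n\mid A)+d\,H_j(Z_n\mid A)+H_{j+1}(Z_n\mid A)-o(1).
\end{multline}
Let $\bbeta=(\beta^1,\dots,\beta^{d+2})$ be replicas of $\beta_{n,1}=\beta_{n+1}$. Let $1/q\leq\eps\leq1$. By Corollary \ref{cor:affine}, if $\bs$ has law $\nu_{n,1}$, then $(-\bs,1)$ lies within $\eps$ of a given proper linear subspace with probability $O(\eps^\alpha)$. The absolute value of a determinant is the product of the distances from each column to the span of the earlier ones. Hence $\theta(\bbeta)<\eps^{d+1}$ has probability at most $q^{o(1)}\eps^\alpha$. For a suitable $\eps\geq q^{-o(1)}$ this probability is $o(1)$.

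Apply Lemma \ref{lem:three} to the conditional law of $Z_n$ given each value of $(A,\bbeta)$ with $\theta(\bbeta)\geq\eps^{d+1}$. The points $au(\beta^i)Z_n$ are thick, because they are values of $Z_{n+1}$. The remaining values of $(A,\bbeta)$ contribute $o(1)$, by \eqref{eq:scales}. Averaging, we obtain
\[
\sum_iH_j\bigl(au(\beta^i)Z_n\mid A,\bbeta\bigr)\geq(H_{j-1}+d\,H_j+H_{j+1})(Z_n\mid A,\bbeta)-o(1).
\]
The $i$-th term on the left is at most $H_j(au(\beta^i)Z_n\mid A,\beta^i)=H_j(Z_{n+1}\mid A,\beta_{n+1})$. On the right, removing $\bbeta$ from the conditioning changes each entropy by at most $I(\bbeta;\cF_n)=o(1)$. This proves \eqref{eq:onestep}.

Now put $h_i(j)=H_j(Z_{n+i}\mid\beta_{n+1},\dots,\beta_{n+i})$. For $0\leq i<m$ and $j\geq3$, \eqref{eq:onestep} reads
\[
(d+2)\bigl(h_{i+1}(j)-h_i(j)\bigr)\geq h_i(j-1)-2h_i(j)+h_i(j+1)-o(1).
\]
Let $w=\lceil\sqrt m\,\rceil$ and sum over $k<j\leq k+w$. The right-hand side telescopes to a difference of two increments of $h_i$, so it is at least $-D-o(1)$ by \eqref{eq:scales}. Summing also over $i$, and using $D=d(d+2)$, we find
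\[
\sum_{k<j\leq k+w}h_m(j)\geq\sum_{k<j\leq k+w}h_0(j)-dm-o(1).
\]
For these $j$, \eqref{eq:scales} gives $h_m(j)\leq h_m(k)+Dw+o(1)$ and $h_0(j)\geq h_0(k)-o(1)$. Hence
\[
h_m(k)\geq h_0(k)-Dw-dm/w-o(1)\geq H_k(Z_n)-3D\sqrt m-o(1).
\]
Finally $H_k(Z_{n+m}\mid\beta_{n,m})\geq h_m(k)$, since $\beta_{n,m}$ is a function of $\beta_{n+1},\dots,\beta_{n+m}$.
\end{proof}

\subsection{From small information to high entropy}

\begin{proposition}\label{prop:gain}
Let $\kappa$ and $p$ be as in Lemma \ref{lem:flat}, and $\gamma$ as in Lemma \ref{lem:mixing}. Let $k\geq1$, $m=k/\gamma$ and $0\leq n\leq N-2m$. Then
\[
H_k(Z_{n+m})\geq Dk-2d\kappa m-p\,I\bigl(\beta_{n,2m};[Z_{n+2m}]_{4m}\bigr)-o(1).
\]
\end{proposition}

\begin{proof}
Let $\iota$ be the mutual information in the statement. Take replicas $\bbeta=(\beta^0,\beta^1,\dots,\beta^p)$, where $\beta^0$ is a replica of $\beta_{n,m}$ and the others are replicas of $\beta_{n,2m}$. Put
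\[
S=\beta^1+\cdots+\beta^p,\qquad T=[u(S)Z_n]_{2m},\qquad Z'=a^mu(\beta^0)Z_n .
\]
Then $Z'$ has the law of $Z_{n+m}$. Since $S$ is bounded, $u(S)Z_n$ is thick. Let $Q$ be the cube containing $S$ in a fixed grid of side $q^{-2m}$ in $\R^d$. We estimate the three terms of the identity
\begin{equation}\label{eq:split}
H(Q)=I(Q;T,\beta^0)+H(Q\mid T,\beta^0).
\end{equation}

\medskip

\underline{The sum is spread out.}
The law of $S$ is at most $q^{o(1)}\nu_{n,2m}^{*p}$. By Definition \ref{def:walk}(1) and Lemma \ref{lem:flat}, each value of $Q$ has probability at most $q^{-2md(1-\kappa)+o(1)}$. Thus
\begin{equation}\label{eq:first}
H(Q)\geq2dm-2d\kappa m-o(1).
\end{equation}

\medskip

\underline{The translated point says little about the sum.}
This is the argument of Kaimanovich and Vershik. For $1\leq i\leq p$ let $Y_i=[a^{2m}u(\beta^i)Z_n]_{4m}$, so that $I(\beta^i;Y_i)=\iota$. The map $u(S-\beta^i)a^{-2m}$ is $O(q^{2m})$-Lipschitz, depends only on $\bbeta^{\neq i}$, and sends $a^{2m}u(\beta^i)Z_n$ to $u(S)Z_n$. Hence $(Y_i,\bbeta^{\neq i})\succ T$, and
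\[
I(\beta^i;T,\bbeta^{\neq i})\leq I(\beta^i;Y_i,\bbeta^{\neq i})+o(1)=\iota+I(\beta^i;\bbeta^{\neq i}\mid Y_i)+o(1).
\]
Since $(\beta^i,Y_i)$ is a function of $(\cF_n,\beta^i)$, the conditional information on the right is $o(1)$ by \eqref{eq:independent}. The chain rule now gives
\begin{equation}\label{eq:second}
I(Q;T,\beta^0)\leq I(\beta^1,\dots,\beta^p;T,\beta^0)\leq\sum_{i=1}^pI(\beta^i;T,\bbeta^{\neq i})\leq p\iota+o(1).
\end{equation}

\medskip

\underline{Horospheres equidistribute.}
Consider a sample point at which $T=y$, $\beta^0=\bb$ and $[Z']_k=z$. Every $\bv$ in the cube $Q$ satisfies $\dist(u(\bv)Z_n,y)\ll q^{-2m}$. Applying the $O(q^m)$-Lipschitz map $a^mu(\bb-\bv)$, we get $\dist(Z',a^mu(\bb-\bv)y)\ll q^{-m}$. As $m>k$, for large $q$ this implies
\[
a^mu(\bb-\bv)y\in B_{2q^{-k}}z.
\]
The vectors $\bb-\bv$ lie in a fixed ball, and $y,z$ have injectivity radius at least $q^{-o(1)}$. By Lemma \ref{lem:mixing}(1) with $t=q^m$ and $r=2q^{-k}$, all these $\bv$ lie in a set of measure $O(q^{-Dk})$ that depends only on $(y,\bb,z)$. So $Q$ takes $O(q^{2dm-Dk})$ values once $(T,\beta^0,[Z']_k)$ is given. Thus
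\begin{equation}\label{eq:third}
H(Q\mid T,\beta^0)\leq H_k(Z_{n+m})+2dm-Dk+o(1).
\end{equation}

Substituting \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} into \eqref{eq:split} proves the proposition.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Choose $\kappa\in(0,1)$ with $2d\kappa/\gamma\leq\eta/2$, and let $p$ be given by Lemma \ref{lem:flat}. Neither depends on $k$. For $k\geq2$ put
\[
m=k/\gamma,\qquad K=\lceil\sqrt k\,\rceil,\qquad N=2mK.
\]
By \eqref{eq:scales}, $H_{4m}(Z_n)$ stays between $0$ and $4mD+o(1)$. So one of the $K$ times $n=0,2m,\dots,N-2m$ satisfies
\[
H_{4m}(Z_{n+2m})-H_{4m}(Z_n)\leq4mD/K+o(1).
\]
This time may depend on $q$, which is harmless as there are only $K$ choices. By Proposition \ref{prop:monotone},
\begin{align*}
I\bigl(\beta_{n,2m};[Z_{n+2m}]_{4m}\bigr)&=H_{4m}(Z_{n+2m})-H_{4m}(Z_{n+2m}\mid\beta_{n,2m})\\
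&\leq4mD/K+3D\sqrt{2m}+o(1).
\end{align*}
Apply Proposition \ref{prop:gain} at time $n$, and then Proposition \ref{prop:monotone} from time $n+m$ to time $N$. This gives
\[
H_k(Z_N)\geq Dk-\frac{\eta k}{2}-p\Bigl(\frac{4mD}{K}+3D\sqrt{2m}\Bigr)-3D\sqrt N-o(1).
\]
The terms involving $p$ and $\sqrt N$ add up to at most $C'k^{3/4}$, where $C'$ depends only on $d$, $\gamma$ and $p$. For $k$ large this is less than $\eta k/2$, and the theorem follows.
\end{proof}

\end{document}
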